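\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\i{^{-1}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\G{\Gamma}
\def\e{\epsilon}
\def\t{\tau}
\def\l{\lambda}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\ca{\mathcal A}
\def\ch{\mathcal H}
\def\co{\mathcal O}
\def\tW{\tilde W}
\def\fH{\mathfrak H}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[A conjugation formula for $P$-alcove elements]{A conjugation formula for $P$-alcove elements and cocenters of affine Hecke algebras}
\author{Claude}
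\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Nie proved that the basis element $T_w$ attached to a $P$-alcove element $w$ is congruent, modulo commutators, to an element of a parabolic subalgebra of the affine Hecke algebra. We show that $T_w$ is in fact conjugate, by an explicit unit, to a single standard basis element of that subalgebra. The proof compares two length-additive factorizations of one element. It leads to short proofs of the Bernstein presentation of the cocenter and of the comparison theorem for class polynomials.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} Let $\tW$ be an extended affine Weyl group and $\ch$ its Hecke algebra, with basis $\{T_w\}$. By \cite{HN14}, the minimal length elements of a conjugacy class $\co$ of $\tW$ all define the same element $T_\co$ of the cocenter $\bar\ch=\ch/[\ch,\ch]$. For equal parameters the $T_\co$ form a basis. The coordinates $f_{w,\co}$ of $T_w$ in this basis are the class polynomials, which govern the dimensions of affine Deligne--Lusztig varieties \cite{He14}.

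A set $J$ of finite simple reflections gives a subgroup $\tW_J\subset\tW$ and a parabolic subalgebra $\ch_J\subset\ch$. The latter is an affine Hecke algebra in its own right, with basis $\{T^J_x\}_{x\in\tW_J}$. Its inclusion in $\ch$ is defined through the Bernstein presentation, and $T^J_x$ is in general a long linear combination of the $T_w$.

In \cite{HN15}, He and Nie proved three theorems relating $\bar\ch_J$ to $\bar\ch$. The aim of this paper is to give a simpler proof of all three. As in their work, we allow diagram automorphisms throughout, and unequal parameters in Theorems A and B. References to \cite{HN15} follow the numbering of the arXiv version of October 2013.

\subsection{} The first theorem concerns the $P$-alcove elements, or $(J,z)$-alcove elements, of \cite{GHKR} and \cite{GHN}. We recall the definition in \S\ref{palc}. It depends only on the coset $W_Jz$ in the finite Weyl group $W_0$, so one may take $z$ in the set ${}^JW_0$ of minimal coset representatives.

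\begin{thmA}
Let $z\in{}^JW_0$ and let $w$ be a $(J,z)$-alcove element. Then
\[T_w=T_{z\i}\,T^J_{zwz\i}\,T_{z\i}\i .\]
In particular, $T_w\in\ch_J+[\ch,\ch]$.
\end{thmA}

The last assertion is \cite[Theorem A]{HN15}. There it is reached by induction from the case of minimal length elements, which occupies most of that paper. We reverse the order. The formula is proved directly, with no information on conjugacy classes, and the minimal length case is deduced from it.

\subsection{} Call a conjugacy class of $\tW_J$ \emph{dominant} if it contains an element whose Newton point is dominant for the whole root system.

\begin{thmB}
Let $\co'$ be a conjugacy class of $\tW_J$ and $\co$ the conjugacy class of $\tW$ containing it. Let $y\in\co'$ and $w_\co\in\co$ have minimal length, for the length functions of $\tW_J$ and $\tW$ respectively. Then
\[T_{w_\co}\equiv T^J_y \mod[\ch,\ch]\]
if and only if $\co'$ is dominant. Moreover, every conjugacy class of $\tW$ contains a dominant elliptic class of $\tW_J$ for some $J$.
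\end{thmB}

This contains the Bernstein presentation of the cocenter obtained in \cite[Theorem 5.1 and \S5.6]{HN15}. Dominance of the Newton point is part of the setup there, but it is left out of the summary statement \cite[Theorem B]{HN15}. Example \ref{ex} shows that it cannot be left out, even for elliptic classes.

\subsection{} The third theorem is \cite[Theorem C]{HN15}.

\begin{thmC}
Assume that the parameters are equal. Let $z\in{}^JW_0$ and let $w$ be a $(J,z)$-alcove element. For each conjugacy class $\co$ of $\tW$,
\[f_{w,\co}=\sum_{\co'\subset\co}f^J_{zwz\i,\co'},\]
where $\co'$ runs over conjugacy classes of $\tW_J$ and $f^J$ denotes the class polynomials of $\ch_J$.
\end{thmC}

\subsection{} Our method is to count separately the hyperplanes that belong to the root system of $J$ and those that do not. The second count has an obvious lower bound, and the $P$-alcove condition says that this bound is attained. Theorem A follows by writing down two shortest paths between the same two alcoves. For Theorem B we find an alcove at which both counts are minimal. For Theorem C we observe that crossing a wall changes at most one of the counts.

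The partial conjugation method, the length formulas and the calculation with Bernstein's relations in \cite[\S\S3--5]{HN15} are not needed. Apart from standard facts on affine Hecke algebras, we quote only the theorem of \cite{HN14} by which $T_\co$ and $f_{w,\co}$ are defined (Theorem \ref{HN}).

Several ingredients are due to others. Positive elements and the use of a large central translation go back to Bushnell and Kutzko \cite[\S6]{BK}. In particular Lemma \ref{pos}, which is the case $z=1$ of Theorem A, is known; see \cite{Abe}, \cite{Vi} and \cite[\S4]{HN17}. A conjugation by $z$ similar to ours appears, for high powers of certain elements in the $0$-Hecke algebra, in \cite[\S3]{HN0}. The formula of Theorem A was suggested by the alcove walks of Ram \cite{Ram} and G\"ortz \cite{Go}; we are not aware of an earlier statement of it.

Lemma \ref{axis} follows from \cite[Proposition 2.5]{HN14}, and our proof is a discrete form of the gradient flow used there; see \cite{Ma} for related geometric arguments. The link between minimal length elements and $P$-alcoves is present in \cite{HN15} and \cite{Nie}. The induction in Section \ref{class} follows the pattern of \cite[Theorem 6.3]{HN15}, and the dominance statement it yields parallels a theorem of Schremmer \cite{Sch} on Newton strata. Finally, He \cite{He16} gave a Bernstein type presentation for the cocenter of a $p$-adic group which also avoids the detailed study of minimal length elements. His argument varies the open compact subgroup, whereas ours takes place in the generic algebra $\ch$.

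\section{Affine Hecke algebras and their cocenters}

\subsection{} Fix a reduced based root datum $(X,R,Y,R^\vee,F_0)$, with positive roots $R^+$, Weyl group $W_0$ and simple reflections $S_0$. Fix also a finite group $\G$ of automorphisms of the based root datum. The group $\tW=X\rtimes(W_0\rtimes\G)$ acts on $V=X\otimes\RR$ by affine maps. We write its elements as $t^\l u$ and call $u\in W_0\rtimes\G$ the linear part. We give $V$ a Euclidean norm invariant under $W_0\rtimes\G$.

The \emph{Newton point} $\nu_x\in V$ of $x\in\tW$ is defined by $x^m=t^{m\nu_x}$, where $m=\sharp(W_0\rtimes\G)$. It is fixed by the linear part of $x$.

\subsection{} Let $\fH$ be the set of hyperplanes $\{e\in V;\<e,\a^\vee\>=k\}$ with $\a\in R$ and $k\in\ZZ$. They cut $V$ into alcoves. For an alcove $A$ and $\a\in R$, define $k(\a,A)\in\ZZ$ by
\[k(\a,A)-1<\<e,\a^\vee\><k(\a,A)\qquad(e\in A).\]
Then
\begin{equation}\label{k}
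k(\a,t^\l uA)=\<\l,\a^\vee\>+k(u\i\a,A).
\end{equation}
The number of hyperplanes between two alcoves is
\[d(A,B)=\sum_{\a\in R^+}|k(\a,A)-k(\a,B)|.\]
Let $C_0$ be the alcove with $k(\a,C_0)=1$ for all $\a\in R^+$, and $S$ the set of reflections in its walls. The length function $\ell$ on $\tW$ satisfies $\ell(g\i g')=d(gC_0,g'C_0)$.

\subsection{} Let $\ca=\ZZ[q_s^{\pm1/2};s\in S]$, where the indeterminates attached to $\tW$-conjugate reflections are identified. The Hecke algebra $\ch$ has an $\ca$-basis $\{T_w\}_{w\in\tW}$, with $T_wT_{w'}=T_{ww'}$ whenever $\ell(ww')=\ell(w)+\ell(w')$, and
\[T_s^2=1+(q_s^{1/2}-q_s^{-1/2})T_s\qquad(s\in S).\]
Each $T_w$ is invertible. We speak of \emph{equal parameters} when all $q_s^{1/2}$ are set equal to one indeterminate $v$. The Bernstein elements are $\theta_{\l-\l'}=T_{t^\l}T_{t^{\l'}}\i$, for dominant $\l,\l'\in X$.

\subsection{} Let $J\subset S_0$, with root system $R_J$ and Weyl group $W_J$, and let $\G_J$ be the stabilizer of $J$ in $\G$. Put $K_J=W_J\rtimes\G_J$ and $\tW_J=X\rtimes K_J$. An element of $\tW_J$ is \emph{elliptic} if its linear part $u$ satisfies $V^u\subset V^{W_J}$.

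Using only the roots in $R_J$, we get hyperplanes $\fH_J$, the \emph{$J$-alcoves}, a base $J$-alcove $C_J\supset C_0$, a distance $d_J$ and a length function $\ell_J$ on $\tW_J$. We also apply $d_J$ to alcoves, through the $J$-alcoves that contain them.

The subalgebra $\ch_J$ is generated by the $\theta_\l$ for $\l\in X$ and the $T_u$ for $u\in K_J$. By the Bernstein presentation \cite{Lu}, it is the Hecke algebra of $\tW_J$ for suitable parameters, which are equal if those of $\ch$ are. This identification matches the Bernstein generators of the two algebras, and it defines the basis $\{T^J_x\}_{x\in\tW_J}$. In particular,
\begin{equation}\label{gen}
T^J_u=T_u\quad(u\in K_J),\qquad T^J_{t^\l}=\theta_\l=T_{t^\l}\quad(\l\in X\text{ dominant}).
\end{equation}

\subsection{} Write $\equiv$ for congruence modulo the $\ca$-span $[\ch,\ch]$ of the commutators. For $w\in\tW$ and $s\in S$ we have the usual reduction rule
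\begin{equation}\label{red}
T_w\equiv\begin{cases}T_{sws},&\text{if }\ell(sws)=\ell(w),\\
T_{sws}+(q_s^{1/2}-q_s^{-1/2})T_{sw},&\text{if }\ell(sws)=\ell(w)-2.\end{cases}
\end{equation}
For a conjugacy class $\co$, let $\ell(\co)$ be the smallest length of its elements and $\co_{\min}$ the set of elements of that length. The following is \cite[Theorem A, Theorems 5.3 and 6.7]{HN14}.

\begin{thm}\label{HN}
(1) Any $w\in\co$ can be brought into $\co_{\min}$ by successive conjugations by elements of $S$, none of which increases the length.

(2) All $T_w$ with $w\in\co_{\min}$ have the same image $T_\co$ in $\bar\ch$.

(3) For equal parameters, the $T_\co$ form a basis of $\bar\ch$.
\end{thm}

By (1) and \eqref{red}, the $T_\co$ span $\bar\ch$ for any parameters. In case (3), the image of $T_w$ is written $\sum_\co f_{w,\co}T_\co$. All this applies to $\ch_J$ as well, where we use the notation $\ell_J(\co')$, $\co'_{\min}$, $T^J_{\co'}$ and $f^J_{x,\co'}$. Let $\iota:\bar\ch_J\to\bar\ch$ be the map induced by the inclusion.

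\section{A length inequality}

\subsection{} Fix $J\subset S_0$ and put $\Phi=R^+-R_J^+$. The group $K_J$ permutes $\Phi$. Hence it fixes $\mu=\sum_{\a\in\Phi}\a\in X$. We have $\<\mu,\a^\vee\>=0$ for $\a\in R_J$ and $\<\mu,\a^\vee\>>0$ for $\a\in\Phi$. A conjugacy class of $\tW_J$ is dominant exactly when one, or equivalently each, of its elements $x$ satisfies $\<\nu_x,\a^\vee\>\ge0$ for all $\a\in\Phi$.

Write $d=d_J+d^J$, so that
\[d^J(A,B)=\sum_{\a\in\Phi}|k(\a,A)-k(\a,B)|.\]
We define a transitive relation on alcoves by
\[A\preceq B\iff k(\a,A)\le k(\a,B)\text{ for all }\a\in\Phi.\]
Clearly $d^J$ is additive along any chain $A_0\preceq A_1\preceq\dots\preceq A_r$. By \eqref{k}, the group $\tW_J$ preserves $d_J$, $d^J$ and $\preceq$. For $x=t^\l u\in\tW_J$, put $n(x)=\sum_{\a\in\Phi}\<\l,\a^\vee\>$. This defines a homomorphism $\tW_J\to\ZZ$ which is trivial on $K_J$.

\begin{lem}\label{ineq}
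Let $x\in\tW_J$ and let $A$ be an alcove.

(1) We have $d^J(A,xA)\ge n(x)$, with equality if and only if $A\preceq xA$.

(2) If $A\preceq xA$, then the $\tW_J$-conjugacy class of $x$ is dominant.
\end{lem}

\begin{proof}
By \eqref{k}, $\sum_{\a\in\Phi}\bigl(k(\a,xA)-k(\a,A)\bigr)=n(x)$. This gives (1). For (2), note that $A\preceq xA\preceq\dots\preceq x^mA=t^{m\nu_x}A$.
\end{proof}

\subsection{}\label{palc} Let $z\in W_0$. An element $w\in\tW$ is a \emph{$(J,z)$-alcove element} if $x=zwz\i$ lies in $\tW_J$ and $k(\a,wC_0)\ge k(\a,C_0)$ for all $\a\in z\i\Phi$. By \eqref{k}, the second condition says that
\[zC_0\preceq xzC_0.\]

If $z\in{}^JW_0$, then $zC_0\subset C_J$. Hence for any $x\in\tW_J$,
\begin{equation}\label{dict}
d(zC_0,xzC_0)=\ell(z\i xz),\qquad d_J(zC_0,xzC_0)=\ell_J(x).
\end{equation}
Since $W_0=W_J\cdot{}^JW_0$, every alcove has the form $yzC_0$ with $y\in\tW_J$ and $z\in{}^JW_0$. So if $\co'$ and $\co$ are the classes of $x$ in $\tW_J$ and in $\tW$, then
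\begin{equation}\label{min}
\ell(\co)=\min_A d(A,xA),\qquad \ell_J(\co')=\min_A d_J(A,xA),
\end{equation}
where $A$ runs over all alcoves.

\section{$P$-alcove elements and parabolic subalgebras}

\subsection{} Call $x=t^\l u\in\tW_J$ \emph{positive} if $\<\l,\a^\vee\>\ge0$ for all $\a\in\Phi$. By \eqref{k}, this is equivalent to $C_0\preceq xC_0$.

\begin{lem}\label{pos}
If $x$ is positive, then $T^J_x=T_x$.
\end{lem}

\begin{proof}
All elements of $K_JxK_J$ are positive. By Lemma \ref{ineq}, the function $\ell-\ell_J$ has the constant value $n(x)$ on this double coset. So for $y\in K_JxK_J$ and $s\in J$,
\[T_{sy}=T_s^{\pm1}T_y\qquad\text{and}\qquad T^J_{sy}=T_s^{\pm1}T^J_y\]
with the same sign. The same holds for multiplication on the right. Multiplying $y$ by $\delta\in\G_J$ multiplies both $T_y$ and $T^J_y$ by $T_\delta$. It is therefore enough to check $T^J_y=T_y$ for one element $y$ of the double coset.

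The double coset contains a translation $t^{\l'}$ with $\l'$ dominant for $R_J$. As $t^{\l'}$ is positive, $\l'$ is dominant for $R$, and \eqref{gen} applies.
\end{proof}

\subsection{}\label{proofA} We now prove Theorem A. Let $x=zwz\i$. Choose $N\ge0$ so large that $x\t$ is positive, where $\t=t^{N\mu}$. Since $\t$ is positive and $\ell_J(\t)=0$, Lemma \ref{pos} gives
\[\tag{a} T_{x\t}=T^J_{x\t}=T^J_xT^J_\t=T^J_xT_\t.\]

For $\a\in\Phi$ we have $k(\a,zC_0)\in\{0,1\}$, so $zC_0\preceq C_0$. Also $C_0\preceq\t C_0$ and $C_0\preceq x\t C_0$ by positivity, and $zC_0\preceq xzC_0$ by hypothesis. As $x$ preserves $\preceq$, we obtain two chains with the same ends:
\begin{gather*}
zC_0\preceq C_0\preceq x\t C_0,\\
zC_0\preceq xzC_0\preceq xC_0\preceq x\t C_0.
\end{gather*}
The distance $d^J$ is additive along both. So is $d_J$, because each chain changes its $J$-alcove at most once: $zC_0$ and $C_0$ lie in $C_J$, and the other alcoves lie in $xC_J$. Thus $d$ is additive along both chains. This means that the two factorizations
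\[z\i x\t=z\i\cdot x\t=w\cdot z\i\cdot\t\]
are length-additive. Hence
\[\tag{b} T_{z\i}T_{x\t}=T_wT_{z\i}T_\t.\]
Substituting (a) in (b) and cancelling $T_\t$, we get $T_{z\i}T^J_x=T_wT_{z\i}$. Conjugate elements of $\ch$ are congruent modulo $[\ch,\ch]$, so Theorem A follows. \qed

\section{The Bernstein presentation of $\bar\ch$}

\subsection{} To deduce Theorem B, we need an alcove $A$ at which $d_J(A,xA)$ and $d^J(A,xA)$ are both minimal. We first deal with $d_J$. Given $x\in\tW_J$, call a $J$-alcove $D$ \emph{optimal} if $d_J(D,xD)$ is as small as possible.

\begin{lem}\label{axis}
The closure of some optimal $J$-alcove contains a point $e$ with $x(e)=e+\nu_x$.
\end{lem}

\begin{proof}
Let $u$ be the linear part of $x$. Let $Z$ be the union of the closures of the optimal $J$-alcoves; it is closed by local finiteness. Put $f(e)=\|x(e)-e\|$. Translations by the lattice $X^u$ commute with $x$, so they preserve $Z$ and $f$. This lattice spans $\ker(u-1)$, so the sublevel sets of $f$ are compact modulo $X^u$. Hence $f$ attains its minimum on $Z$ at some point $e$.

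Put $\xi=x(e)-e$. If $u\xi=\xi$, then $x^m(e)=e+m\xi$, so $\xi=\nu_x$ and we are done. Suppose that $u\xi\ne\xi$. Set
\[e'=(1-2\e)e+\e\,x(e)+\e\,x\i(e),\]
with $0<\e<\frac12$ so small that every hyperplane of $\fH_J$ meeting the segment $[e,e']$ contains $e$. Then
\[x(e')-e'=(1-2\e)\xi+\e\,u\xi+\e\,u\i\xi.\]
The three vectors $\xi$, $u\xi$, $u\i\xi$ have the same norm and are not all equal. So $f(e')<f(e)$, and $e'\notin Z$.

Among the optimal $D$ with $e\in\bar D$, take one which is strictly separated from $e'$ by the fewest hyperplanes of $\fH_J$. Since $e'\notin\bar D$, one of these hyperplanes is a wall $H$ of $D$. It meets $[e,e']$, so it contains $e$. By the definition of $e'$, there is an $x'\in\{x,x\i\}$ such that $H$ strictly separates $D$ from $x'(e)$, and hence from $x'D$. Let $D'$ be the reflection of $D$ in $H$. Then
\[d_J(D',x'D')\le d_J(D',x'D)+1=d_J(D,x'D).\]
The $J$-alcoves that are optimal for $x$ and for $x\i$ are the same, so $D'$ is optimal. Its closure contains $e$, and one hyperplane fewer separates it from $e'$. This contradicts the choice of $D$.
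\end{proof}

\begin{prop}\label{key}
Let $\co'$ be a dominant class of $\tW_J$, let $\co$ be the class of $\tW$ containing it, and let $x\in\co'$. For an alcove $A$, the following are equivalent:

(1) $d(A,xA)=\ell(\co)$;

(2) $d_J(A,xA)=\ell_J(\co')$ and $A\preceq xA$.
\end{prop}

\begin{proof}
We first construct an alcove satisfying (2). Take $D$ and $e\in\bar D$ as in Lemma \ref{axis}. Adding a real multiple of $\mu$ to $e$ preserves the conditions $e\in\bar D$ and $x(e)=e+\nu_x$. We may thus assume that $\<e,\a^\vee\>\notin\ZZ$ for all $\a\in\Phi$. Let $A\subset D$ be an alcove with $e\in\bar A$. For $\a\in\Phi$, dominance gives
\[k(\a,xA)\ge\<x(e),\a^\vee\>\ge\<e,\a^\vee\>>k(\a,A)-1.\]
So $A\preceq xA$, and $A$ satisfies (2).

By \eqref{min} and Lemma \ref{ineq}, every alcove $A$ satisfies
\[d(A,xA)=d_J(A,xA)+d^J(A,xA)\ge\ell_J(\co')+n(x),\]
with equality exactly when (2) holds. We have just seen that equality occurs. The right side is therefore $\ell(\co)$, by \eqref{min}.
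\end{proof}

\begin{thm}\label{B}
Let $\co'\subset\co$ be as in Proposition \ref{key}.

(1) There exist $w\in\co_{\min}$ and $z\in{}^JW_0$ with $zwz\i\in\co'$.

(2) For any such pair, $w$ is a $(J,z)$-alcove element and $zwz\i\in\co'_{\min}$.

(3) We have $\iota(T^J_{\co'})=T_\co$.
\end{thm}

\begin{proof}
Take $x\in\co'$ and an alcove $A=yzC_0$ with $d(A,xA)=\ell(\co)$, where $y\in\tW_J$ and $z\in{}^JW_0$. Then $w=z\i y\i xyz$ satisfies (1). Part (2) is Proposition \ref{key} for the element $zwz\i$ and the alcove $zC_0$, read through \eqref{dict}. Theorem A now gives $T_w\equiv T^J_{zwz\i}$, which is (3).
\end{proof}

\begin{cor}\label{basis}
Each conjugacy class $\co$ of $\tW$ contains a dominant elliptic class $\co'$ of some $\tW_J$. If one pair $(J,\co')$ is chosen for each $\co$, then the elements $\iota(T^J_{\co'})$ span $\bar\ch$. For equal parameters they form a basis.
\end{cor}

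\begin{proof}
Let $x\in\co$ have linear part $u$. Choose $\eta\in V^u$ so generic that a coroot vanishing at $\eta$ vanishes on $V^u$. Choose it also so near to $\nu_x$ that every closed Weyl chamber containing $\eta$ contains $\nu_x$. After conjugating by $W_0$, we may assume that $\eta$ is dominant. Then $\nu_x$ is dominant too.

Let $J=\{s\in S_0;s(\eta)=\eta\}$. The stabilizer of the dominant vector $\eta$ in $W_0\rtimes\G$ lies in $K_J$, so $x\in\tW_J$. By genericity $V^u\subset V^{W_J}$, so $x$ is elliptic in $\tW_J$. The other assertions follow from Theorem \ref{B} (3) and Theorem \ref{HN}.
\end{proof}

\subsection{} To finish the proof of Theorem B, we show that dominance is necessary. Let $\chi:\ch\to\ZZ[v^{\pm1}]$ be the ring homomorphism with $\chi(q_s^{1/2})=v$ and $\chi(T_w)=v^{\ell(w)}$. It vanishes on $[\ch,\ch]$. Formula \S\ref{proofA} (a) holds for any $x\in\tW_J$ once $N$ is large. Together with Lemma \ref{ineq}, it gives
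\[\chi(T^J_x)=v^{\ell(x\t)-\ell(\t)}=v^{\ell_J(x)+n(x)}.\]

Suppose that $\iota(T^J_{\co'})=T_\co$, and let $x\in\co'_{\min}$. Applying $\chi$, we get $\ell(\co)=\ell_J(\co')+n(x)$. By \eqref{min}, an alcove $A$ with $d(A,xA)=\ell(\co)$ then has $d^J(A,xA)\le n(x)$. By Lemma \ref{ineq}, $A\preceq xA$ and $\co'$ is dominant. \qed

\begin{example}\label{ex}
Take the root datum of $GL_3$ and $J=\{s_1\}$. Let $\co$ be the class of $x=t^{(0,0,1)}s_1$. Then $\co\cap\tW_J=\{t^{(a,-a,1)}s_1;a\in\ZZ\}$ is a single elliptic class of $\tW_J$. Its minimal length elements $y$ have $\ell_J(y)=1$ and $n(y)=-2$. So $\chi(T^J_y)=v\i$, and $T^J_y$ is not congruent to any $T_w$. Here $\nu_x=(0,0,1)$ is not dominant.
\end{example}

\section{Comparison of class polynomials}\label{class}

\subsection{} In view of Theorems A and B, it remains to see that only dominant classes occur when $T^J_{zwz\i}$ is expanded in $\bar\ch_J$. The parameters may still be arbitrary at this point.

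For $x\in\tW_J$ and an alcove $A$, choose $y\in\tW_J$ with $A\subset yC_J$, and let $[x,A]$ be the image of $T^J_{y\i xy}$ in $\bar\ch_J$. This does not depend on $y$, which is unique up to a right factor of $\ell_J$-length zero. Note that $\ell_J(y\i xy)=d_J(A,xA)$.

\begin{prop}\label{supp}
If $A\preceq xA$, then $[x,A]$ is an $\ca$-linear combination of the $T^J_{\co'}$ with $\co'$ dominant.
\end{prop}

\begin{proof}
We use induction on $d(A,xA)$. Let $\co'$ and $\co$ be the classes of $x$ in $\tW_J$ and in $\tW$. By Lemma \ref{ineq}, $\co'$ is dominant. If $d(A,xA)=\ell(\co)$, then $[x,A]=T^J_{\co'}$ by Proposition \ref{key}.

Otherwise, write $A=gC_0$ and apply Theorem \ref{HN} (1) to $g\i xg$. This gives a sequence of adjacent alcoves $A=A_0,\dots,A_r$ such that $d(A_i,xA_i)$ is constant for $i<r$ and drops by $2$ at $i=r$. We claim that

(a) $A_i\preceq xA_i$ for all $i$.

If $H$ is the hyperplane between $A_{i-1}$ and $A_i$, then $xH$ is the one between $xA_{i-1}$ and $xA_i$. These two lie both in $\fH_J$ or both outside it. So at most one of $d_J(A_i,xA_i)$ and $d^J(A_i,xA_i)$ changes at each step. Their sum never increases, so neither of them does. But $d^J(A_0,xA_0)=n(x)$ is already the least possible value. Thus $d^J(A_i,xA_i)=n(x)$ for all $i$, and (a) follows from Lemma \ref{ineq}.

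It follows also that $d_J(A_i,xA_i)$ is constant for $i<r$ and drops by $2$ at $i=r$. In particular the last hyperplane crossed lies in $\fH_J$. Let $\sigma\in\tW_J$ be the reflection in it. Each step either stays in one $J$-alcove, or passes from $yC_J$ to $ysC_J$ for a simple affine reflection $s$ of $\tW_J$. So the rule \eqref{red} for $\ch_J$ gives
\[[x,A]=[x,A_{r-1}]=[x,A_r]+c\,[\sigma x,A_{r-1}]\]
for some $c\in\ca$.

The induction hypothesis applies to $[x,A_r]$ by (a). For the other term, note that $k(\a,A_r)=k(\a,A_{r-1})$ for $\a\in\Phi$. Hence
\[A_r\preceq xA_{r-1}\qquad\text{and}\qquad d(A_r,xA_{r-1})\le d(A_r,xA_r)+1<d(A,xA).\]
Applying $\sigma$, we get $A_{r-1}\preceq\sigma xA_{r-1}$ and $d(A_{r-1},\sigma xA_{r-1})<d(A,xA)$. So the induction hypothesis applies to $[\sigma x,A_{r-1}]$ as well.
\end{proof}

\subsection{} We now prove Theorem C. Let $x=zwz\i$. Then $zC_0\preceq xzC_0$, and $[x,zC_0]$ is the image of $T^J_x$. By Proposition \ref{supp} and Theorem \ref{HN} (3) for $\ch_J$, we have $f^J_{x,\co'}=0$ unless $\co'$ is dominant. By Theorem A and Theorem \ref{B} (3), the image of $T_w$ in $\bar\ch$ is therefore
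\[\sum_{\co'}f^J_{x,\co'}\,\iota(T^J_{\co'})=\sum_\co\Bigl(\sum_{\co'\subset\co}f^J_{x,\co'}\Bigr)T_\co.\]
Comparing coefficients in the basis $\{T_\co\}$ gives the result. \qed

\end{document}
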